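\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\PoAp}{\mathrm{PoA}_{\mathrm{pure}}}
\newcommand{\PoAc}{\mathrm{PoA}_{\mathrm{corr}}}

\title{The Price of Anarchy on Two Links Is the Golden Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In \textit{selfish load balancing} on two links, agents with arbitrary weights choose between a slow link and a fast one. In the paper that introduced the price of anarchy, Koutsoupias and Papadimitriou (1999) showed that the expected makespan of a mixed Nash equilibrium of this game can be $\phi=(1+\sqrt5)/2$ times the optimum, and they left the matching upper bound open. We prove that upper bound. If $s\ge1$ is the ratio of the speeds, the price of anarchy is exactly $1+s/(1+s)$ for $s\le\phi$, exactly $1+1/s$ for $\phi\le s\le3$, and at most $4/3$ for $s\ge3$. The same statements hold for correlated equilibria, so the guarantee extends to no-regret learning. We also show that the inefficiency of mixed equilibria, unlike that of pure equilibria, does not vanish as $s$ grows. For correlated equilibria, the price of anarchy tends to $9/8$.
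\end{abstract}


\section{Introduction} \label{sec:introduction}

A basic problem in decentralized systems is \textit{selfish load balancing}, in which each user sends a job to whichever resource she expects to finish it first, ignoring the delay that she imposes on others.

One example is a pair of network nodes joined by parallel links of different bandwidths. Another is a computing facility that runs an old machine next to a newer and faster one. In both cases, users who cannot see each other's choices may all turn to the same resource while the other stands idle. \citet{kp1999} proposed to measure the resulting loss by the worst-case ratio of the expected makespan in a mixed Nash equilibrium to the optimal makespan. This ratio is now called the \textit{price of anarchy}.

In this paper, we study the smallest network in their model, which has two links. For equal speeds, \citet{kp1999} proved that the price of anarchy is exactly $3/2$. For speeds $1$ and $s$, with $1\le s\le\phi$ and $\phi=(1+\sqrt5)/2$, they gave a two-agent equilibrium with ratio $1+s/(1+s)$. At $s=\phi$, this ratio equals $\phi$. They left open whether the bound is tight. The corresponding question for pure equilibria has since been answered for every $s$ \citep{feldmann2003,epstein2010}. For mixed equilibria, which are the subject of the original question, we know of no exact value at any $s>1$.

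Mixed equilibria are harder to bound because the identity of the slower-finishing link is random. Every agent may have a small expected delay while, in each realization, some agent has a large one. Moreover, a fast link and a slow link overflow in different ways. Can many randomizing agents of different weights do worse than two? Does randomization always add to the loss? Does the loss disappear once one link is much faster than the other?

Our answers are as follows. First, the lower bound of Koutsoupias and Papadimitriou is tight throughout its range. For $1\le s\le\phi$, the price of anarchy is $1+s/(1+s)$, whatever the number of agents and their weights.

Second, the price of anarchy is $1+1/s$ for $\phi\le s\le3$ and at most $4/3$ for $s\ge3$. Hence the price of anarchy on two links is the golden ratio, and this value is attained only at $s=\phi$. None of our upper bounds requires the agents to randomize independently. They hold for correlated equilibria and for the long-run average of no-regret play.

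Third, we consider very unequal links. For pure equilibria the formula $1+1/s$ remains valid for all $s\ge\phi$, but we show that it fails for mixed equilibria once $s>2+2\sqrt2$. As $s\to\infty$, the price of anarchy of mixed equilibria stays above $1.09$, and that of correlated equilibria converges to $9/8$. We do not determine the exact value at any finite $s>3$.

Section~\ref{sec:literature} discusses earlier work, and Section~\ref{sec:model} sets up the game. Section~\ref{sec:analysis} establishes the golden ratio bound, Section~\ref{sec:large} turns to large speed ratios, and Section~\ref{sec:conclusion} closes with open questions. Proofs are collected in the appendix.


\section{Literature} \label{sec:literature}

The model is that of \citet{kp1999}, and \citet{vocking2007} surveys the work that followed. For mixed equilibria, much of this work concerns the order of growth in the number $m$ of links. The price of anarchy is $\Theta(\log m/\log\log m)$ for identical links \citep{kms2003,czumaj2007} and $\Theta(\log m/\log\log\log m)$ for links of different speeds \citep{czumaj2007}. These estimates do not identify the constant for $m=2$. Another line of work studies fully mixed equilibria, in which every agent uses every link \citep{mavronicolas2007,lucking2003}. With arbitrary weights, such equilibria need not be the worst ones \citep{fischer2007}, so that work does not bound the price of anarchy in our setting.

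For pure equilibria, exact values are known. \citet{feldmann2003} prove the upper bound $(1+\sqrt{4m-3})/2$, which equals $\phi$ when $m=2$. \citet{epstein2010} determines the pure price of anarchy on two links for each speed ratio:
\begin{equation} \label{eq:pure}
\PoAp(s)=
\begin{cases}
1+s/(s+2) & \text{if } 1\le s\le\sqrt2,\\
s & \text{if } \sqrt2\le s\le\phi,\\
1+1/s & \text{if } s\ge\phi.
\end{cases}
\end{equation}
An argument for pure equilibria can fix the link that finishes last and consider moving a job away from it. That step is unavailable when the link is random. Our results show that the two prices of anarchy differ both when the speeds are close and when they are far apart. We use~\eqref{eq:pure} only for comparison.

Our paper also relates to the efficiency of learning. \citet{roughgarden2015} shows that many bounds on the sum of the agents' costs extend automatically to no-regret play. The makespan is not such an objective. \citet{blum2008} show that the bound $3/2$ for two identical links survives under no-regret play, but that the bounds for many links do not. We show that the worst case on two links is the same for Nash and correlated equilibria when the speeds are arbitrary.

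The closest antecedent of our method is the proof of the bound $3/2$ by \citet{kp1999}. They distinguish whether or not some agent is very likely to be on the link that finishes last. Inequality~\eqref{eq:first} below is a two-speed version of their estimate for such an agent. When the speeds differ, it suffices only if the slow link does not finish last too often. We supply a second inequality for the remaining case, and the two combine exactly when $s\le\phi$. For $s\ge\phi$ we use a different argument, which rests on the standard size-bias identity \citep{arratia2019}. Our bound for very large $s$ is a mean--variance estimate of the kind introduced by \citet{scarf1958}.


\section{Model} \label{sec:model}

There are $n\ge1$ agents and two links. The \textit{slow link} has speed $1$, and the \textit{fast link} has speed $s\ge1$. Agent $i$ has a job of weight $w_i>0$ and sends it to the slow link ($b_i=1$) or to the fast link ($b_i=0$). Multiplying all weights by a constant changes neither the equilibria nor any ratio of makespans, so we normalize
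\[
\sum_{i=1}^n w_i=1+s.
\]
For a profile $\bb=(b_1,\dots,b_n)$, let $X=\sum_i w_ib_i$ be the load on the slow link, and let $Z=X-1$. The delays of the slow and the fast link are
\[
L_1=X=1+Z \qquad\text{and}\qquad L_0=\frac{1+s-X}{s}=1-\frac Zs .
\]
Agent $i$'s cost is the delay of her link, $c_i(\bb)=L_{b_i}$. The \textit{makespan} is
\[
\max\{L_0,L_1\}=1+Z^++\frac{Z^-}{s},
\]
where $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. We write $\OPT$ for the smallest makespan over all profiles. The makespan is never below $1$, and job $i$ takes at least $w_i/s$ on either link, so
\begin{equation} \label{eq:opt}
\OPT\ge1 \qquad\text{and}\qquad \OPT\ge w_i/s \quad\text{for all } i.
\end{equation}

A distribution over profiles is a \textit{correlated equilibrium} if no agent gains by committing to a fixed link:
\begin{equation} \label{eq:cce}
\E[c_i(\bb)]\le\E[c_i(j,\bb_{-i})] \qquad\text{for all } i \text{ and } j\in\{0,1\}.
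\end{equation}
Condition~\eqref{eq:cce} usually defines a coarse correlated equilibrium, but the two notions coincide when each agent has two actions. A \textit{mixed Nash equilibrium} is a correlated equilibrium in which $b_1,\dots,b_n$ are independent. It is \textit{pure} if $\bb$ is deterministic.

The \textit{social cost} of a distribution is its expected makespan,
\[
\SC=1+\Psi, \qquad\text{where}\qquad \Psi\equiv\E[Z^+]+\frac{\E[Z^-]}{s}.
\]
The \textit{price of anarchy} $\PoA(s)$ is the supremum of $\SC/\OPT$ over all $n$, all weights, and all mixed Nash equilibria. We define $\PoAp(s)$ and $\PoAc(s)$ in the same way for pure and correlated equilibria, so that $\PoAp(s)\le\PoA(s)\le\PoAc(s)$. Throughout, we denote the two links' shares of the total speed by
\[
\sigma\equiv\frac{s}{1+s} \qquad\text{and}\qquad \tau\equiv\frac{1}{1+s}.
\]


\section{Equilibrium Analysis and Price of Anarchy} \label{sec:analysis}

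We begin by rewriting the equilibrium conditions in terms of the imbalance $Z$.

\begin{lemma} \label{lem:eqm}
A distribution is a correlated equilibrium if and only if, for every $i$,
\begin{align}
\E[b_i(Z-\tau w_i)]&\le0, \label{eq:slow}\\
\E[(1-b_i)(Z+\sigma w_i)]&\ge0. \label{eq:fast}
\end{align}
If the $b_i$ are independent, let $p_i=\Prob(b_i=1)$ and $a_i=\sum_{k\ne i}p_kw_k$. Then the conditions say that $a_i\le1-\sigma w_i$ whenever $p_i>0$, and $a_i\ge1-\sigma w_i$ whenever $p_i<1$.
\end{lemma}

In a Nash equilibrium, an agent thus uses the slow link only if the load that she expects from the others there is at most the threshold $1-\sigma w_i$. Two known instances show how large the makespan can be. In the first, due to \citet{kp1999}, a heavy job is exposed to collisions with a lighter one.

\begin{example} \label{ex:1}
Let $1\le s\le\phi$ and $(w_1,w_2)=(s,1)$, so that $\OPT=1$. Let $p_1=\tau/s$ and $p_2=1-\sigma s$, which is nonnegative because $s\le\phi$. Then $a_1=1-\sigma w_1$ and $a_2=\tau=1-\sigma w_2$, so both agents are indifferent. In every realization, agent~1's link has the larger delay. The social cost therefore equals her expected cost, which is $a_1+s=1+\sigma$.
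\qed
\end{example}

The second instance attains the last line of~\eqref{eq:pure} \citep[see][]{epstein2010}. Here, a heavy job is stranded on the slow link.

\begin{example} \label{ex:2}
Let $s\ge\phi$ and $(w_1,w_2,w_3)=(1+1/s,\,1,\,s-1-1/s)$, omitting agent~3 if $s=\phi$. Placing agent~2 alone on the slow link shows that $\OPT=1$. Now place agent~1 alone on the slow link. We have $a_1=0=1-\sigma w_1$ and $a_2=a_3>1$, so this is a pure equilibrium. Its makespan is $1+1/s$.
\qed
\end{example}

Our task is to show that no equilibrium is worse than these. Let $\pi\equiv\Prob(Z>0)$ be the probability that the slow link finishes strictly last. For each agent, define
\[
\epsilon_i\equiv\Prob(b_i=0,\ Z>0)+\frac1s\,\Prob(b_i=1,\ Z\le0).
\]
This is a weighted probability that agent $i$ escapes the link that finishes last, with ties assigned to the fast link. The next lemma bounds the social cost in two ways from the viewpoint of a single agent, and it computes the weighted sum of the $\epsilon_i$.

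\begin{lemma} \label{lem:agent}
In every correlated equilibrium and for every $i$,
\begin{align}
\Psi&\le\tau w_i+\frac{\epsilon_i(s-w_i)}{\sigma}, \label{eq:first}\\
\Psi&\le\tau w_i\pi+\frac{1-\pi}{s}+\epsilon_i\bigl(s-(1+\tau)w_i\bigr). \label{eq:second}
\end{align}
Moreover,
\begin{equation} \label{eq:sum}
\sum_{i=1}^n w_i\epsilon_i=s\pi+\frac{1-\pi}{s}-\Psi .
\end{equation}
\end{lemma}

The three relations work against each other. By~\eqref{eq:first}, a high social cost requires every agent to escape often, since an agent who is usually on the last link would otherwise switch. By~\eqref{eq:sum}, the total weight that can escape is limited. The limit is loosest when $\pi$ is large, because the link to which agents then escape is the fast one. This is the case that~\eqref{eq:second} addresses: the more often the slow link finishes last, the more often each agent must escape. The requirement grows with $\pi$ at rate at least $1/s^2$ per unit of weight, while the room to escape grows at rate $1-1/s$. The first rate is at least the second exactly when $s\le\phi$. This gives the following result.

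\begin{proposition} \label{prop:similar}
If $1\le s\le\phi$, then $\PoA(s)=\PoAc(s)=1+s/(1+s)$.
\end{proposition}

When the speeds are further apart, it is better to look at the slow link alone. Since $Z^-=Z^+-Z$, we can write
\begin{equation} \label{eq:overflow}
\Psi=\frac1s+\frac{\E[Z^+]-\tau\,\E[X]}{\sigma}.
\end{equation}
The term $1/s$ is the loss from leaving the slow link idle. Using that link relieves the fast link, but it risks an overflow $Z^+$. We divide the overflow among the agents on the slow link in proportion to their weights. Condition~\eqref{eq:slow} caps the load that each of them expects there, and hence it caps her expected share.

\begin{lemma} \label{lem:share}
In every correlated equilibrium, $\E[Z^+]\le\max\{\tau,1/4\}\,\E[X]$.
\end{lemma}

For $s\le3$ we have $\tau\ge1/4$, so the relief in~\eqref{eq:overflow} always covers the overflow. For $s>3$ it may not, but the shortfall is small.

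\begin{proposition} \label{prop:unequal}
The following statements hold.
\begin{enumerate}
\item[(i)] If $\phi\le s\le3$, then $\PoA(s)=\PoAc(s)=1+1/s$.
\item[(ii)] If $s\ge3$, then $\PoA(s)\le\PoAc(s)\le4/3$.
\end{enumerate}
\end{proposition}

Together, Propositions~\ref{prop:similar} and~\ref{prop:unequal} answer the question of \citet{kp1999}.

\begin{theorem} \label{thm:main}
On two links of arbitrary speeds, with any number of agents of arbitrary weights, every mixed Nash equilibrium and every correlated equilibrium satisfies
\[
\SC\le\frac{1+\sqrt5}{2}\,\OPT .
\]
Equality is attained by a Nash equilibrium when $s=\phi$, and $\PoAc(s)<\phi$ for every other $s$.
\end{theorem}

Table~\ref{tab:values} compares our values with those for pure equilibria. Randomization makes the worst case strictly worse for every $s<\phi$. For $\phi\le s\le3$, neither randomization nor correlation adds anything to it.

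\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$s$ & $1$ & $1.2$ & $1.5$ & $\phi$ & $2$ & $3$\\
\hline\hline
$\PoAp(s)$ & 1.333 & 1.375 & 1.500 & 1.618 & 1.500 & 1.333\\
\hline
$\PoA(s)=\PoAc(s)$ & 1.500 & 1.545 & 1.600 & 1.618 & 1.500 & 1.333\\
\hline
\end{tabular}
\caption{The price of anarchy on two links with speed ratio $s$.}
\label{tab:values}
\end{table}

Because the bounds cover correlated equilibria, they do not presuppose that play converges. Say that a sequence of profiles $\bb^1,\bb^2,\dots$ has \textit{no regret} if
\[
\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\bigl(c_i(\bb^t)-c_i(j,\bb^t_{-i})\bigr)\le0
\qquad\text{for all } i \text{ and } j\in\{0,1\}.
\]

\begin{corollary} \label{cor:learning}
Along any sequence with no regret, the limit superior of the time-averaged makespan is at most $\PoAc(s)\,\OPT\le\phi\,\OPT$.
\end{corollary}


\section{Large Speed Ratios} \label{sec:large}

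As $s$ grows, the slow link contributes a vanishing share of the total capacity. By~\eqref{eq:pure}, pure equilibria then become efficient. Proposition~\ref{prop:unequal}(i) might suggest that mixed equilibria do the same. They do not, because two jobs that each fit on the slow link can arrive there together.

\begin{example} \label{ex:3}
Let $s\ge3$, fix $p\in[1/2,1)$, and put $w=1/(p+\sigma)$, so that $1/2<w<1$. Agents~1 and~2 have weight $w$ and choose the slow link independently with probability $p$. Agents~3 and~4 have weights $1$ and $s-2w\ge1$ and choose the fast link. Placing agent~3 alone on the slow link shows that $\OPT=1$. We have $a_1=a_2=pw=1-\sigma w$, and $a_k=2pw\ge1/2\ge1-\sigma w_k$ for $k=3,4$. Hence this is a Nash equilibrium. Since $\E[X]=2pw$ and $\E[Z^+]=p^2(2w-1)$, equation~\eqref{eq:overflow} gives
\begin{equation} \label{eq:ex3}
\SC=1+\frac1s+\frac{p\,\bigl[p(1+\tau-p)-2\tau\bigr]}{\sigma(p+\sigma)} .
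\end{equation}
\qed
\end{example}

Correlation allows collisions of three jobs without any collisions of two, as in the next example.

\begin{example} \label{ex:4}
Let $s\ge4$. Agents~1 to~4 have weight $1/2$. Agent~5 has weight $s-1$ and always uses the fast link. Placing two light agents on the slow link shows that $\OPT=1$. With probability $1/4$, three uniformly chosen light agents use the slow link, so that $Z=1/2$. Otherwise, one uniformly chosen light agent uses it, so that $Z=-1/2$. Thus $\E[Z]=-1/4$. For a light agent,
\[
\Prob(b_i=1,\ Z=1/2)=\Prob(b_i=1,\ Z=-1/2)=3/16,
\]
so $\E[b_iZ]=0$ and~\eqref{eq:slow} holds. The left-hand side of~\eqref{eq:fast} equals $-1/4+5\sigma/16$ for a light agent and $-1/4+\sigma(s-1)$ for agent~5. Both are nonnegative because $\sigma\ge4/5$. This is therefore a correlated equilibrium, and $\SC=9/8+3/(8s)$.
\qed
\end{example}

The second example is asymptotically the worst possible.

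\begin{proposition} \label{prop:large}
The following statements hold.
\begin{enumerate}
\item[(i)] If $s>2+2\sqrt2$, then $\PoA(s)>1+1/s$. Moreover,
\[
\liminf_{s\to\infty}\PoA(s)\ge1+\phi^{-5}>1.09 .
\]
\item[(ii)] If $s\ge4$, then
\[
\frac98+\frac{3}{8s}\le\PoAc(s)\le\frac98+\frac{3}{4s}+\frac{1}{8s^2}.
\]
In particular, $\PoAc(s)\to9/8$ as $s\to\infty$.
\end{enumerate}
\end{proposition}

By part~(i), the range in Proposition~\ref{prop:unequal}(i) cannot be extended beyond $2+2\sqrt2\approx4.83$. Part~(i) also shows that a very slow link can do harm. Removing it would give a makespan of $1+1/s$, whereas keeping it allows an equilibrium that is about nine percent above the optimum, however large $s$ is. By part~(ii), the limiting loss is at most one eighth.


\section{Conclusion} \label{sec:conclusion}

We have shown that the two-agent instance of Koutsoupias and Papadimitriou is the worst case for two links, and that it remains so when agents correlate their choices or learn over time.

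Some questions about large speed ratios remain. We do not know the exact value of $\PoA(s)$ for $s>3$, or whether the formula $1+1/s$ persists up to $2+2\sqrt2$. For large $s$, our results place $\PoA(s)$ between $1+\phi^{-5}$ and $9/8$, up to terms that vanish. Any improvement of the upper end must use the independence of the agents' choices, since Example~\ref{ex:4} attains it without independence.


\appendix

\section{Mathematical Preliminaries}

We use the identities
\begin{equation} \label{eq:identities}
\sigma+\tau=1,\quad \sigma=s\tau,\quad \frac1\sigma=1+\frac1s,\quad
\frac{\sigma^2}{s}=\sigma\tau,\quad s\sigma\tau=\sigma^2,\quad s(1-\sigma^2)=\sigma+\sigma^2,
\end{equation}
together with two elementary facts. The first collects the places where the golden ratio enters.

\begin{fact} \label{fact:phi}
If $1\le s\le\phi$, then
\[
\text{(a)}\ \ \sigma\le\frac1s, \qquad\quad
\text{(b)}\ \ \tau s^2\le1+\tau, \qquad\quad
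\text{(c)}\ \ s-\frac1s\le\frac{1+s}{s^2}.
\]
\end{fact}

\begin{proof}[Proof of Fact~\ref{fact:phi}]
We have $s^2\le s+1$. Part~(a) is a rearrangement of this inequality, and part~(b) is equivalent to $s^2\le s+2$. Since $s-1/s=(1+s)(s-1)/s$, part~(c) is equivalent to $s(s-1)\le1$.
\end{proof}

\begin{fact} \label{fact:tangent}
Let $w>0$, and let $Y$ be a random variable with $Y\ge w$ and $\E[Y]\le1+\tau w$. Then $\E[(1-1/Y)^+]\le\max\{\tau,1/4\}$.
\end{fact}

\begin{proof}[Proof of Fact~\ref{fact:tangent}]
Suppose first that $w\ge1$. From $w\le1+\tau w$ we get $w\le1/\sigma$, and hence $\E[Y]\le1+\tau/\sigma=1/\sigma$. Since $Y\ge1$, Jensen's inequality gives
\[
\E[(1-1/Y)^+]=1-\E[1/Y]\le1-\sigma=\tau .
\]

Now suppose that $w<1$, and let $v=\sqrt{1-w}\in(0,1)$. We claim that
\[
\Bigl(1-\frac1y\Bigr)^+\le\frac{y-w}{(1+v)^2} \qquad\text{for all } y\ge w.
\]
For $y\le1$ the left-hand side is zero. For $y>1$ the claim follows from
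\[
y(y-w)-(1+v)^2(y-1)=(y-1-v)^2\ge0 .
\]
Since $\E[Y-w]\le1-\sigma w=\tau+\sigma v^2$, we obtain
\[
\E[(1-1/Y)^+]\le\frac{\tau+\sigma v^2}{(1+v)^2}=\tau(1-u)^2+\sigma u^2,
\qquad\text{where } u=\frac{v}{1+v}\in(0,1/2).
\]
The last expression is convex in $u$. It equals $\tau$ at $u=0$ and $1/4$ at $u=1/2$, so it is at most $\max\{\tau,1/4\}$.
\end{proof}


\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:eqm}]
Note that $L_1-L_0=Z/\sigma$. Committing to the fast link changes agent $i$'s cost only when $b_i=1$, and it then saves
\[
L_1-\Bigl(L_0+\frac{w_i}{s}\Bigr)=\frac{Z-\tau w_i}{\sigma}.
\]
Committing to the slow link changes her cost only when $b_i=0$, and it then saves
\[
L_0-(L_1+w_i)=-\frac{Z+\sigma w_i}{\sigma}.
\]
Thus~\eqref{eq:cce} is equivalent to~\eqref{eq:slow} and~\eqref{eq:fast}. Under independence, the left-hand sides of~\eqref{eq:slow} and~\eqref{eq:fast} equal $p_i(a_i-1+\sigma w_i)$ and $(1-p_i)(a_i-1+\sigma w_i)$, respectively.
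\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agent}]
Fix $i$, and write $b=b_i$, $w=w_i$, and $p=\Prob(b=1)$. Let
\[
\alpha=\Prob(b=0,\ Z>0) \qquad\text{and}\qquad \beta=\Prob(b=1,\ Z\le0),
\]
so that $\epsilon_i=\alpha+\beta/s$ and $p=\pi-\alpha+\beta$. If $b=0$, then $X\le1+s-w$, so $Z\le s-w$. If $b=1$, then $X\ge w$, so $-Z\le1-w$. Therefore,
\begin{equation} \label{eq:ranges}
\E[(1-b)Z^+]\le\alpha(s-w) \qquad\text{and}\qquad \E[bZ^-]\le\beta(1-w).
\end{equation}

\medskip\noindent\textbf{Step 1.} We prove~\eqref{eq:first}. Checking $b=0$ and $b=1$ separately, and using $1/\sigma=1+1/s$, we have the pointwise identity
\[
Z^++\frac{Z^-}{s}=bZ-\frac{(1-b)Z}{s}+\frac{(1-b)Z^++bZ^-}{\sigma}.
\]
By~\eqref{eq:slow}, $\E[bZ]\le\tau wp$. By~\eqref{eq:fast}, $-\E[(1-b)Z]/s\le\sigma w(1-p)/s=\tau w(1-p)$. Combining these with~\eqref{eq:ranges} yields
\[
\Psi\le\tau w+\frac{\alpha(s-w)+\beta(1-w)}{\sigma}.
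\]
Since $1-w\le(s-w)/s$, inequality~\eqref{eq:first} follows.

\medskip\noindent\textbf{Step 2.} We prove~\eqref{eq:second}. Pointwise, $Z^+=bZ+bZ^-+(1-b)Z^+$. Hence, by~\eqref{eq:slow} and~\eqref{eq:ranges},
\[
\E[Z^+]\le\tau w(\pi-\alpha+\beta)+\beta(1-w)+\alpha(s-w).
\]
The event $\{b=0,\ Z\le0\}$ has probability $1-\pi-\beta$, and $Z^-\le1$ always. So
\[
\E[Z^-]\le(1-\pi-\beta)+\beta(1-w)=1-\pi-\beta w .
\]
Adding the first bound to $1/s$ times the second gives
\[
\Psi\le\tau w\pi+\frac{1-\pi}{s}+\alpha\bigl(s-(1+\tau)w\bigr)+\beta\Bigl(1-\sigma w-\frac ws\Bigr).
\]
Because $\sigma\ge\tau/s$, the coefficient of $\beta$ is at most $\bigl(s-(1+\tau)w\bigr)/s$. This proves~\eqref{eq:second}.

\medskip\noindent\textbf{Step 3.} We prove~\eqref{eq:sum}. The total weight on the fast link is $s-Z$, and the total weight on the slow link is $1+Z$. Therefore,
\begin{align*}
\sum_i w_i\,\Prob(b_i=0,\ Z>0)&=\E\bigl[(s-Z)\mathbf 1\{Z>0\}\bigr]=s\pi-\E[Z^+],\\
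\sum_i w_i\,\Prob(b_i=1,\ Z\le0)&=\E\bigl[(1+Z)\mathbf 1\{Z\le0\}\bigr]=1-\pi-\E[Z^-].
\end{align*}
Adding the first line to $1/s$ times the second gives~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:similar}]
Example~\ref{ex:1} shows that $\PoA(s)\ge1+\sigma$. It remains to show that every correlated equilibrium satisfies $\SC\le(1+\sigma)\OPT$.

\medskip\noindent\textbf{Step 1.} Suppose that $w_i\ge s$ for some $i$. Then~\eqref{eq:first} gives $\Psi\le\tau w_i$. By~\eqref{eq:opt},
\[
\SC\le1+\tau w_i=1+\sigma\frac{w_i}{s}\le(1+\sigma)\OPT .
\]
From now on, assume that $w_i<s$ for all $i$. Since $\OPT\ge1$, it is enough to prove $\Psi\le\sigma$. Suppose instead that $\Psi>\sigma$, and define $\theta$ and $\eta_i$ by
\[
\pi=1-\sigma^2+\theta \qquad\text{and}\qquad \epsilon_i=\sigma\tau+\eta_i .
\]

\medskip\noindent\textbf{Step 2.} We show that $\eta_i>0$ for every $i$. Since $\tau w_i-\sigma=-\tau(s-w_i)$, inequality~\eqref{eq:first} reads
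\[
\Psi-\sigma\le\frac{\eta_i(s-w_i)}{\sigma}.
\]
Both $\Psi-\sigma$ and $s-w_i$ are positive, so $\eta_i>0$.

\medskip\noindent\textbf{Step 3.} We show that $\eta_i>\theta/s^2$ for every $i$. Substituting for $\pi$ and $\epsilon_i$ in~\eqref{eq:second} gives
\begin{align*}
\Psi\le{}&\Bigl(\frac{\sigma^2}{s}+s\sigma\tau\Bigr)+\tau w_i\bigl(1-\sigma^2-\sigma(1+\tau)\bigr)\\
&+\eta_i\bigl(s-(1+\tau)w_i\bigr)-\theta\Bigl(\frac1s-\tau w_i\Bigr).
\end{align*}
By~\eqref{eq:identities}, the first term equals $\sigma\tau+\sigma^2=\sigma$. The second term equals $\tau w_i(1-2\sigma)$, which is nonpositive because $\sigma\ge1/2$. By Fact~\ref{fact:phi}(b),
\[
s-(1+\tau)w_i\le s^2\Bigl(\frac1s-\tau w_i\Bigr).
\]
As $\eta_i>0$, it follows that
\[
0<\Psi-\sigma\le(s^2\eta_i-\theta)\Bigl(\frac1s-\tau w_i\Bigr).
\]
The last factor is positive, since $\tau w_i<\tau s=\sigma\le1/s$ by Fact~\ref{fact:phi}(a). Hence $s^2\eta_i>\theta$.

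\medskip\noindent\textbf{Step 4.} We sum over the agents. By Steps~2 and~3, $\eta_i>\theta^+/s^2$ for all $i$. Using $\sum_iw_i=1+s$ and Fact~\ref{fact:phi}(c),
\begin{equation} \label{eq:lower}
\sum_i w_i\eta_i>\theta^+\,\frac{1+s}{s^2}\ge\theta^+\Bigl(s-\frac1s\Bigr)\ge\theta\Bigl(s-\frac1s\Bigr).
\end{equation}
On the other hand, \eqref{eq:identities} gives $s(1-\sigma^2)+\sigma^2/s=2\sigma$ and $(1+s)\sigma\tau=\sigma$. Thus~\eqref{eq:sum} becomes
\[
\sigma+\sum_i w_i\eta_i=2\sigma+\theta\Bigl(s-\frac1s\Bigr)-\Psi .
\]
Since $\Psi>\sigma$, this implies $\sum_iw_i\eta_i<\theta(s-1/s)$, which contradicts~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
Let $I=\{i:\Prob(b_i=1)>0\}$. When $X>0$, we have $Z^+=\sum_iw_ib_i(1-1/X)^+$, and when $X=0$, we have $Z^+=0$. Therefore,
\[
\E[Z^+]=\sum_{i\in I}w_i\,\Prob(b_i=1)\,\E\bigl[(1-1/X)^+\bigm|b_i=1\bigr].
\]
Conditional on $b_i=1$, we have $X\ge w_i$, and~\eqref{eq:slow} says that $\E[X\mid b_i=1]\le1+\tau w_i$. By Fact~\ref{fact:tangent}, each conditional expectation in the sum is at most $\max\{\tau,1/4\}$. The result follows from $\sum_{i\in I}w_i\Prob(b_i=1)=\E[X]$.
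\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unequal}]
(i) For $s\le3$ we have $\tau\ge1/4$, so Lemma~\ref{lem:share} gives $\E[Z^+]\le\tau\E[X]$. By~\eqref{eq:overflow}, $\Psi\le1/s$. Since $\OPT\ge1$, we get $\PoAc(s)\le1+1/s$. Example~\ref{ex:2} provides the matching lower bound on $\PoA(s)$.

(ii) Multiplying~\eqref{eq:slow} by $w_i$ and summing over $i$ gives
\[
\E[X(X-1)]\le\tau\,\E\Bigl[\sum_i b_iw_i^2\Bigr]\le\tau\,\E[X^2].
\]
That is,
\begin{equation} \label{eq:moment}
\sigma\,\E[X^2]\le\E[X].
\end{equation}
Since $\E[X]^2\le\E[X^2]$, it follows that $\E[X]\le1/\sigma$. For $s\ge3$ we have $\tau\le1/4$. Write $x=1/s$, so that $1/\sigma=1+x$ and $\tau/\sigma=x$. By~\eqref{eq:overflow} and Lemma~\ref{lem:share},
\[
\Psi\le x+\frac{1/4-\tau}{\sigma^2}=x+\frac{(1+x)^2}{4}-x(1+x)=\frac13-\frac{(1-3x)^2}{12}\le\frac13 .
\]
Since $\OPT\ge1$, we conclude that $\PoAc(s)\le4/3$.
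\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $1+s/(1+s)$ is strictly increasing, the function $1+1/s$ is strictly decreasing, and both equal $\phi$ at $s=\phi$. Also, $4/3<\phi$. By Propositions~\ref{prop:similar} and~\ref{prop:unequal}, $\PoAc(s)\le\phi$ for all $s\ge1$, with strict inequality unless $s=\phi$. At $s=\phi$, Example~\ref{ex:1} is a Nash equilibrium with $\SC=\phi\,\OPT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:learning}]
Choose a sequence of horizons along which the average makespan tends to its limit superior. There are finitely many profiles, so along a subsequence the empirical distributions of play converge. The no-regret condition implies that their limit satisfies~\eqref{eq:cce}. The expected makespan is continuous in the distribution, so the limit superior equals the social cost of a correlated equilibrium.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
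(i) In Example~\ref{ex:3}, take $p=(1+\tau)/2$. The square bracket in~\eqref{eq:ex3} becomes $(\tau^2-6\tau+1)/4$. This is positive when $\tau<3-2\sqrt2$, that is, when $s>2+2\sqrt2$. Next, take $p=1/\phi$ and let $s\to\infty$. Then $\sigma\to1$ and $\tau\to0$, so~\eqref{eq:ex3} converges to
\[
1+\frac{p^2(1-p)}{1+p}=1+\frac{\phi^{-2}\cdot\phi^{-2}}{\phi}=1+\phi^{-5}.
\]

(ii) The lower bound is Example~\ref{ex:4}. For the upper bound, consider any correlated equilibrium, and write $x=1/s$, $z=\E[Z]$, and $t=\sqrt{\E[Z^2]}$. Inequality~\eqref{eq:moment} reads $\sigma(1+2z+t^2)\le1+z$. Dividing by $\sigma$ and rearranging gives
\[
(1-x)z\le x-t^2 .
\]
Since $Z^++xZ^-=\frac12\bigl[(1+x)|Z|+(1-x)Z\bigr]$ and $\E|Z|\le t$, we obtain
\[
\Psi\le\frac{(1+x)t+x-t^2}{2}\le\frac{(1+x)^2}{8}+\frac x2=\frac18+\frac{3x}{4}+\frac{x^2}{8},
\]
where the second inequality maximizes over $t$. The bound follows from $\OPT\ge1$.
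\end{proof}

\end{document}
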